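\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Isolated dissident points]{Isolated dissident points of symplectic singularities admitting symplectic resolutions}
\author{Claude}
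\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symplectic singularities of dimension $2n\ge10$ that admit a projective symplectic resolution and have only transversal Du Val singularities away from one point. If that point is not itself Du Val, the germ is the contraction of the cotangent bundle of a quadric or of the weighted projective stack $\bP(1,k,\dots,k)$. The case $k=1$ is the isolated singularity characterized by Li and Li.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $2n$-dimensional variety with symplectic singularities in the sense of Beauville \cite{Be}. We call a point of $X$ \emph{Du Val} if its analytic germ is the product of $\C^{2n-2}$ with a smooth surface or a rational double point. All other points are called \emph{dissident}. They form a closed subset of codimension at least four \cite{Na01,Ka}. A transversal slice at a general point of this subset has an isolated dissident point. Such germs are therefore the first singularities that one meets after the Du Val ones, and we ask which of them admit a symplectic resolution.

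For isolated singularities the answer is known. After the work of Wierzba and Wi\'sniewski \cite{WW}, Cho, Miyaoka and Shepherd-Barron \cite{CMSB}, and Brion and Fu \cite{BF}, Li and Li \cite[Theorem~1.1]{LL} proved that a projective symplectic resolution of an isolated symplectic singularity of dimension $2n\ge4$ is locally the contraction of the zero section of $T^*\bP^n$. This describes small symplectic contractions at their general dissident points. For divisorial contractions, Wierzba \cite{Wi} described the structure over the Du Val locus, and Andreatta and Wi\'sniewski \cite{AW14} studied dissident points in dimension four.

There are two sources of examples in every dimension. For a smooth quadric $Q^n$, put
\[
X_Q=\Spec H^0(T^*Q^n,\cO).
\]
This is the normalized closure of the nilpotent orbit $[3,1^{n-1}]$ in $\mathfrak{so}_{n+2}$. It is resolved by $T^*Q^n$ and has transversal $A_1$ singularities away from the vertex. For $k\ge1$, let $\fP_k$ be the $n$-dimensional stack $\bP(1,k,\dots,k)$, and put
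\[
X_k=\Spec H^0(T^*\fP_k,\cO)=\Bigl\{x_0y_0+k\sum_{i=1}^nx_iy_i=0\Bigr\}/\!\!/\C^*.
\]
Here the $x_i$ have weights $1,k,\dots,k$ and the $y_i$ have the opposite weights. This toric hyperk\"ahler variety has transversal $A_{k-1}$ singularities away from the vertex, and $X_1=\overline{\cO}_{\min}(\mathfrak{sl}_{n+1})$. It is also a Hamiltonian reduction of $T^*\C^n\times\C^2/\mu_k$. Resolving the second factor and taking a generic GIT quotient gives a symplectic resolution.

\begin{thm}\label{thm:main}
Let $(X,o)$ be an algebraic symplectic singularity of dimension $2n\ge10$ admitting a projective symplectic resolution. If $o$ is an isolated dissident point, then $(X,o)$ is analytically isomorphic to $(X_Q,0)$ or to $(X_k,0)$ for some $k\ge1$.
\end{thm}

In particular, the transversal types $D$ and $E$ do not occur near such a point.

\begin{cor}\label{cor:generic}
Let $X$ be a variety admitting a projective symplectic resolution, for example a birational contraction of a projective hyperk\"ahler manifold. At a general point of a component of its dissident locus of codimension at least $10$, the variety $X$ is analytically the product of a manifold with $X_Q$ or with some $X_k$.
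\end{cor}

We also obtain an orthogonal counterpart of the theorem of Li and Li.

\begin{cor}\label{cor:reflection}
Let $(Z,z)$ be a non-smooth isolated symplectic singularity of dimension $2n\ge10$. Let $\sigma$ be a symplectic involution of $Z$ fixing $z$, with fixed locus of pure codimension two. If $Z/\sigma$ admits a projective symplectic resolution, then $(Z,z)$ is analytically isomorphic to $(\overline{\cO}_{\min}(\mathfrak{so}_{n+3}),0)$.
\end{cor}

Some bound on the dimension is necessary, as the six-dimensional nilpotent cone of $\mathfrak{sl}_3$ shows. We do not settle dimensions four, six and eight. In dimension eight a single case remains; see Remark~\ref{rem:eight}.

As in \cite{LL}, we start from Odaka's hyperk\"ahler cone theorem \cite{Od} and study the source of a $\C^*$-action. Since the link is now singular, the periodicity of the Reeb flow needs an argument, which we give in Section~2. In Section~3 we show that the singular locus is normal. In Section~4 we treat the $\Q$-factorial case. The main point there is that $X$ has no function of weight one, whereas adjunction theory produces one unless the source is a Lagrangian quadric. In Section~5 we treat the remaining case. There \cite{LL} provides a Lagrangian $\bP^n$, and the main step is to prove that it meets the exceptional divisor in a reduced hyperplane.

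\subsection*{AI disclosure}
This paper was written by an AI system.

\section{$\C^*$-action of weight $2$}

Namikawa and Odaka conjectured that the hyperk\"ahler cone of every symplectic singularity is quasi-regular, and proved this under additional hypotheses \cite{NO}. The isolated case is \cite[Proposition~2.1]{LL}. We need the following case.

\begin{prop}\label{prop:action}
A symplectic singularity with an isolated dissident point is analytically isomorphic to the vertex $o$ of an affine symplectic variety $X=\Spec\bigoplus_{j\ge0}R_j$ with $R_0=\C$ and $R_1=0$, whose symplectic form has weight $2$.
\end{prop}

\begin{proof}
By \cite[Corollary~1.3]{Od}, the germ is that of an affine cone $X$ whose regular locus has a hyperk\"ahler cone metric with radius $r$. The coordinate ring is positively graded by real weights, and the parallel symplectic form is algebraic of weight $2$. We use three further results of \cite{Od}.
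\begin{itemize}
\item The function $r^2$ extends to a locally bounded plurisubharmonic function, and $r$ is comparable to a continuous proper radius function (Lemma~2.1).
\item On each annulus, the metric is bounded below by the ambient Euclidean metric times a constant multiple of a power of the Euclidean distance to the singular locus (\S2.3).
\item A reflexive $p$-form of weight $p$ is parallel (Theorem~1.1).
\end{itemize}
Put $S=\{r=1\}\subset X_{\rm reg}$. Let $f_i$ be homogeneous generators of the ideal of the singular locus $\Sigma$, and put $\psi=\log\sum|f_i|^2$. The sets $S\cap\{\psi\ge-A\}$ are compact. The letter $C$ denotes various positive constants.

\emph{Step 1: we may assume that $|\nabla\psi|\in L^2(S)$.}
Work in a small Euclidean ball about a point of $X\setminus\{o\}$. Taking the maximum of $r^2$ with a suitable strictly plurisubharmonic quadratic function $u_0$, we obtain a bounded plurisubharmonic function $u$ equal to $r^2$ near the centre and to $u_0$ near the boundary. Put $\psi_\delta=\log(\delta+\sum|f_i|^2)$ and $\alpha=d\psi_\delta\wedge d^c\psi_\delta$. Since $dd^c\alpha=-(dd^c\psi_\delta)^2$, integration by parts gives
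\[
\int\alpha\wedge(dd^cu)^{2n-1}\le\int\alpha\wedge(dd^cu_0)^{2n-1}
+C\sup|u-u_0|\int(dd^c\psi_\delta)^2\wedge(dd^cu_0)^{2n-2}.
\]
Both integrals on the right are bounded as $\delta\to0$. For the first, the Euclidean norm of $d\psi_\delta$ is at most $C/\operatorname{dist}(\cdot,\Sigma)$, and $\Sigma$ has real codimension four. For the second, $dd^c\psi_\delta$ is the pullback of a Fubini--Study form by an algebraic map of fixed degree. Thus $|\nabla\psi|^2$ is integrable on annuli, and hence on almost every level of $r$. Rescaling the $f_i$ gives the claim.

\emph{Step 2: if $z$ is a homogeneous function, then $|dz|$ is bounded on $S$.}
We use a cutoff argument like that of \cite[\S2.2]{Od}. The function $\log|dz|^2$ is subharmonic because the metric is Ricci-flat. Separating variables, we find on $S$
\[
\Delta_S\bigl(\log|dz|^2+|z|^2\bigr)\ge C^{-1}|dz|^2-C.
\]
As $z$ is bounded on $S$, the function $h=\max(\log|dz|^2+|z|^2-K,0)$ is subharmonic for large $K$. The lower bound for the metric gives $h\le C(1+|\psi|)$. Let $\chi_A$ be a cutoff function of $\psi/A$, equal to $1$ for $\psi\ge-A$ and to $0$ for $\psi\le-2A$. Then
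\[
\int_S\chi_A^2|\nabla h|^2\le4\int_Sh^2|\nabla\chi_A|^2\le C\int_{S\cap\{\psi\le-A\}}|\nabla\psi|^2\longrightarrow0.
\]
So $h$ is constant, which proves the claim.

\emph{Step 3: the weights are integers.}
The fields $I(r\partial_r)$, $J(r\partial_r)$ and $K(r\partial_r)$ generate a local isometric action of $\mathrm{Sp}(1)$ on $S$. For $x\in S$, let $B_x$ be the largest open disc about $0$ in $\mathbb Rj+\mathbb Rk\subset\mathfrak{sp}(1)$, of radius at most $\pi$, on which $v\mapsto\exp(v)x$ is defined. These maps are uniformly Lipschitz. Each $\exp(v)$ is injective and preserves volume on its domain. By Step~1 and Fubini's theorem, the function $\psi_x(v)=\psi(\exp(v)x)$ therefore has finite Dirichlet integral on $B_x$ for almost every $x$. For such $x$, Trudinger's inequality shows that $e^{-\psi_x}$ is integrable.

If $B_x$ had radius less than $\pi$, the trajectory of some $v_0\in\partial B_x$ would approach $\Sigma$ at time $1$. Step~2 would then give $e^{\psi_x(v)}\le C|v-v_0|^2$, contradicting integrability. Hence the loop $\theta\mapsto\exp(\frac\pi2e^{i\theta}j)x$ is defined for almost every $x$. Since $\exp(\frac\pi2e^{i\theta}j)=e^{i\theta}j$ in $\mathrm{Sp}(1)$, this loop is a trajectory of the Reeb field, up to orientation. The Reeb flow at time $2\pi$ thus fixes a set of positive measure, so it is the identity.

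Finally, let $0\ne z\in R_1$. Then $dz$ is parallel, so there is a holomorphic vector field $\xi$ with $\xi(z)=1$. It extends to the normal variety $X$, and its flow moves $o$. This is impossible at an isolated dissident point.
\end{proof}

\begin{rem}\label{rem:transport}
A projective symplectic resolution of the original germ gives one of the cone $X$. Indeed, $X$ has rational singularities, so its class group is that of its analytic local ring at $o$ \cite{Fl}. Because of the $\C^*$-action, each crepant divisor over the germ comes from one over $X$. An ample divisor on the given resolution is therefore represented by an algebraic divisor on a $\Q$-factorial terminalization of $X$. Its ample model is the required resolution.
\end{rem}

\section{The singular locus}

From now on $X$ is as in Proposition~\ref{prop:action} and $n\ge5$. In view of \cite{LL}, we assume that the singular locus $\Sigma$ is not $\{o\}$, and we put $\Sigma^\circ=\Sigma\setminus\{o\}$. For a projective symplectic resolution $\pi:Y\to X$, let $F=\pi^{-1}(o)_{\rm red}$, and let $P$ be the reduced divisorial part of the exceptional locus. Over $X\setminus\{o\}$ the map $\pi$ is the transversal minimal resolution. We use the following standard facts.
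\begin{enumerate}
\item[(a)] The fibres of $\pi$ are isotropic, so $\dim F\le n$. A symplectic leaf contained in a fibre of a crepant partial resolution is a point \cite{Wi,Ka}.
\item[(b)] At a nonconstant map, every component of $\Hom(\bP^1,Y)$ has dimension at least $2n+1$ \cite{Ra}.
\item[(c)] Every $\Q$-factorial terminalization of $X$ is smooth, and the $\C^*$-action lifts to it \cite{Na08}.
\item[(d)] The variety $Y$ is simply connected \cite{Ta} and homotopy equivalent to $F$, and $\Pic Y=H^2(Y,\Z)$.
\end{enumerate}

\begin{prop}\label{prop:sigma}
\begin{enumerate}
\item The variety $\Sigma$ is irreducible, normal, and singular at $o$.
\item Every finite \'etale cover of $\Sigma^\circ$ is trivial.
\item If $X$ is $\Q$-factorial, then $H^2(\Sigma^\circ,\Q)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be the divisor supported on $P$ that restricts to the fundamental cycle on each transversal surface. The divisor $-Z$ is nef over $X\setminus\{o\}$, so after flops over $o$ we may assume that it is nef. Then $F\subset P$ by the negativity lemma, and $H^1(Y,\cO(-Z))=0$ by Kawamata--Viehweg vanishing. The scheme $Z$ is Cohen--Macaulay, and $F$ has codimension at least $n-1$ in it. Hence the map
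\[
\C[X]\longrightarrow H^0(Z,\cO_Z)=H^0(Z\setminus F,\cO_Z)=H^0(\Sigma^\circ,\cO)
\]
is surjective. Thus $\Sigma$ is normal, and it is irreducible because it is connected. If it were smooth, its Poisson structure would also be nondegenerate at $o$. Then $o$ would be Du Val by Kaledin's product decomposition \cite[Theorem~2.3]{Ka}. This proves (1).

By the $\C^*$-action, $P$ is homotopy equivalent to $F$, and hence to $Y$. Grothendieck's purity theorem for complete intersections \cite[X]{SGA} extends every finite \'etale cover of $P\setminus F$ to $P$. Since $P\setminus F\to\Sigma^\circ$ has connected fibres, we obtain (2).

In particular, the components $P_1,\dots,P_s$ of $P$ correspond to the vertices of the transversal Dynkin diagram. The Leray--Hirsch theorem gives $b_2(P\setminus F)=b_2(\Sigma^\circ)+s$. As $P$ is a hypersurface, $\Q_P[2n-1]$ is perverse, so $H^i_F(P,\Q)=0$ for $i<2n-1-\dim F$. This range includes $i\le3$. Therefore $b_2(\Sigma^\circ)=b_2(Y)-s$, which is zero when $X$ is $\Q$-factorial.
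\end{proof}

\begin{prop}\label{prop:nodes}
If $i$ and $j$ are adjacent vertices of the Dynkin diagram, then $P_i\cap P_j\to\Sigma$ is a symplectic resolution with exceptional locus $\bP^{n-1}$. In particular, if $X$ is $\Q$-factorial, then its transversal type is $A_1$.
\end{prop}

\begin{proof}
The scheme $P_i\cap P_j$ is a local complete intersection of dimension $2n-2$, and it is isomorphic to $\Sigma^\circ$ outside $F$. So it is normal and small over $\Sigma$. Since $\Sigma$ is a symplectic variety \cite[Theorem~2.5]{Ka}, so is $P_i\cap P_j$. Its singularities are isolated by (a). An isolated symplectic singularity of dimension at least four is never a complete intersection \cite[Proposition~1.4]{Be}, so $P_i\cap P_j$ is smooth. By Proposition~\ref{prop:sigma}(1) and \cite{LL}, the germ $(\Sigma,o)$ is that of $\overline{\cO}_{\min}(\mathfrak{sl}_n)$. Thus $b_2(\Sigma^\circ)=1$, and Proposition~\ref{prop:sigma}(3) gives the last assertion.
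\end{proof}

\section{Classification in the $\Q$-factorial case}

In this section $X$ is $\Q$-factorial. Then $P\setminus F\to\Sigma^\circ$ is a $\bP^1$-bundle. Its fibres $\ell$ are the only complete curves of $Y$ not contained in $F$, and they satisfy
\begin{equation}\label{eq:fibre}
P\cdot\ell=-2,\qquad T_Y|_\ell\simeq\cO(2)\oplus\cO^{2n-2}\oplus\cO(-2).
\end{equation}
We have $\Pic Y=\Z L$ with $L$ ample. A \emph{line} is a rational curve of $L$-degree one.

\subsection{Bia\l{}ynicki-Birula decomposition}
At a fixed point, the symplectic form pairs the weights $a$ and $2-a$. Let $\epsilon=-1\in\C^*$, which is a symplectic automorphism.

\begin{lem}\label{lem:cotangent}
Let $N$ be a component of $Y^{\C^*}$ along which every even weight is $0$ or $2$. Then the attracting cell of $N$ in $Y^\epsilon$ is symplectically isomorphic to $T^*N$. For general $x\in N$ we have $F\cap T_x^*N=\{0\}$.
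\end{lem}

\begin{proof}
The cell has a single nonzero weight, so it is a vector bundle. Contracting the symplectic form with the Euler field of this bundle gives a one-form, which identifies the cell with $T^*N$ and becomes the tautological form. It vanishes on each component of $F\cap T^*N$, since these are invariant and isotropic. A component dominating $N$ is therefore the zero section.
\end{proof}

Let $M$ be the source, $U$ its open attracting cell, and $m=\dim M$. The variety $M$ is rationally connected, since it is dominated by the log Fano variety $\Proj\C[X]$ \cite{Zh}. It is the unique fixed component on which the weight of a linearization of $L$ takes one of its two extreme values. The weight decomposition along $M$ is
\[
T_Y|_M=T_M\oplus E\oplus\Omega^1_M,
\]
where $E$ is a symplectic bundle of weight one. There is an equivariant submersion $U\to\operatorname{Tot}(E)$, and the preimage of the zero section is $U^\epsilon=T^*M$.

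The divisorial components of $Y\setminus U$ freely generate the kernel of the surjection $\Pic Y\to\Pic M$. If $m>0$, it follows that $\Pic M=\Z L$ and that $Y\setminus U$ has codimension at least two. Sections of $E\simeq E^\vee$ then give elements of $R_1$. Hence
\begin{equation}\label{eq:nosections}
\C[X]=H^0(U,\cO)\quad\text{and}\quad H^0(M,E)=0\qquad\text{if }m>0.
\end{equation}

\subsection{Lines in the exceptional fibre}

\begin{lem}\label{lem:lines}
Let $f:\bP^1\to F$ be a line that is immersed in $Y$ and satisfies $h^0(f^*T_Y(-1))>2$. Then $f$ lies on a component $V$ of the variety of lines in $F$ that sweeps out an $n$-dimensional component $D$ of $F$. Moreover, we can choose $V$ so that one of the following holds, where $\nu:\widetilde D\to D$ is the normalization.
\begin{enumerate}
\item[(i)] The pair $(\widetilde D,L)$ is $\bP^n$ or a possibly singular quadric, polarized by $\cO(1)$.
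\item[(ii)] The members of $V$ lie in a complete irreducible one-parameter family of divisors of $D$, called \emph{rulings}, each with normalization $(\bP^{n-1},\cO(1))$. The group $\C^*$ permutes the rulings.
\end{enumerate}
\end{lem}

\begin{proof}
Take a component of $\Hom(\bP^1,Y)$ through $f$. By (b), its curves form a family of dimension at least $2n-2$. Suppose that they do not all lie in $F$. For maps near $f$, the bundle $G=T_{\bP^1}^\perp/T_{\bP^1}$ has degree zero, and $h^0(f^*T_Y(-1))=2+h^0(G(-1))$. The condition $h^0(G(-1))>0$ is the vanishing of a determinant. By \eqref{eq:fibre}, the curves satisfying it lie in $F$. In either case we find $V$ with $\dim V\ge2n-3$.

Families of lines are unsplit, so bend-and-break gives $\dim V\le2\dim D-2$ for the locus $D$ of $V$. Thus $\dim D=n$. On any smooth model of $D$, the general member $l$ of $V$ is free and satisfies $-K\cdot l\ge n$. So $K+(n-1)L$ is not pseudoeffective.

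We apply the theorem of Fujita and H\"oring in the form \cite[Theorem~5.1(3)]{An}. It says that $(\widetilde D,L)$ is birationally equivalent, as a quasi-polarized variety, to $\bP^n$, a quadric, a generalized cone over the Veronese surface, or $(\bP(\mathcal E),\cO(1))$ for a nef bundle $\mathcal E$ on a smooth curve. As $L$ is ample, this model maps birationally onto $\widetilde D$.

The Veronese case does not occur: on the resolution $\bP_{\bP^2}(\cO(2)\oplus\cO^{n-2})$, covering lines lie in the fibres and have $-K\cdot l=n-1$. In the last case, suppose that $l$ is horizontal. Then the base is $\bP^1$, and $-K\cdot l\ge n$ forces $\deg\mathcal E\le2$, which gives (i). If $l$ is vertical, the images of the fibres are the rulings in (ii). They are permuted by $\C^*$, because a general ruling is the union of the members of $V$ through its general point.
\end{proof}

\begin{prop}\label{prop:notpoint}
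The source is not a point.
\end{prop}

\begin{proof}
Suppose that $M$ is a point, so that $U=\C^{2n}$ with the scalar action. Then $H=Y\setminus U$ is a prime divisor generating $\Pic Y$. Among the other fixed components, let $N$ be one whose $L$-weight is closest to that of $M$. Every nontrivial orbit in the repelling cell of $N$ tends to $M$, so it lies in $U$. Hence all negative weights along $N$ equal $-1$. The closures of the orbits through a given point of $N$ form a complete family of irreducible rational curves through two points. By bend-and-break there is only one.

The attracting cell of $N$ is therefore dense in $H$, and $N$ is unique. The orbit closures meet $H$ transversally once, so they are immersed lines and $H\sim L$.

A linear function on $U$ has at most a simple pole along $H$, because functions on the attracting cell of $N$ have nonnegative weights. Its polar coefficient has weight zero, so it is determined by its restriction to $N$. Since $R_1=0$, we obtain
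\begin{equation}\label{eq:many}
h^0(N,L)\ge2n.
\end{equation}
It also follows that every line through $M$ meets $U$ in a straight line, and so is one of our orbit closures. Thus $N$ parametrizes all lines through $M$. By \eqref{eq:many} we have $\dim N>0$, so Lemma~\ref{lem:lines} applies to these lines. Some $V$ contains all of them.

In case (i), $N$ is dominated by a component of the variety of lines through a point of $\widetilde D$. The endpoints of these lines form a linear space or a quadric spanning at most a $\bP^n$. So $h^0(N,L)\le n+1$, contradicting \eqref{eq:many}.

In case (ii), a ruling through $M$ is a union of lines through $M$. Their endpoints give a finite map $\bP^{n-2}\to N$ pulling $L$ back to $\cO(1)$, and $N$ is the union of the images of these maps. By \eqref{eq:many}, none of them is surjective. Hence $\dim N=n-1$ and $K_N+(n-2)L$ is not nef. By \cite[\S7.2]{BS}, the manifold $(N,L)$ is a linear space, a quadric, or a $\bP^{n-2}$-bundle over a curve. The first two contradict \eqref{eq:many}. In the third case, a nonzero covector on the curve lifts a general fibre to $T^*N$. The weights along $N$ lie between $-1$ and $3$, so Lemma~\ref{lem:cotangent} shows that this lift is a complete subvariety of $Y$ not contained in $F$. This is impossible, as $n-2\ge2$.
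\end{proof}

\begin{prop}\label{prop:notproj}
The source is not a projective space.
\end{prop}

\begin{proof}
Suppose that $M=\bP^m$. By \eqref{eq:nosections}, $m=n$ would give $X=X_1$, which we have excluded. Also $m\ne1$, since a nonzero bundle of degree zero on $\bP^1$ has a section. So $2\le m<n$. By Lemma~\ref{lem:lines}, some $V$ contains all lines of $M$.

We claim that $M$ moves in $F$. In case (i), the lifts of these lines form a $(2m-2)$-dimensional family sweeping out an $m$-dimensional subvariety of $\widetilde D$. This subvariety is a linear space mapping isomorphically onto $M$, and it moves in $\widetilde D$. In case (ii), any two points of $M$ lie on a common ruling. Counting dimensions, we see that some ruling contains $M$. Passing to a limit, we may assume that it is invariant. The preimage of $M$ in its normalization is the fixed component of extreme weight, so it is a linear space mapping isomorphically onto $M$. If $m<n-1$, it moves within the ruling. If $m=n-1$, it moves with the ruling. This proves the claim.

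A small deformation of $M$ in $F$ is a section of $U\to M$. Its image in $\operatorname{Tot}(E)$ is the zero section by \eqref{eq:nosections}. So it lies in $F\cap T^*M$, and it equals $M$ by Lemma~\ref{lem:cotangent}. This contradicts the claim.
\end{proof}

\subsection{The quadric}
We now lift minimal rational curves to the cotangent bundle, as in \cite{HR,OSW}.

\begin{prop}\label{prop:quadric}
If $X$ is $\Q$-factorial, then $X\simeq X_Q$.
\end{prop}

\begin{proof}
The source $M$ is a Fano manifold of Picard number one and is not a projective space, so $m\ge3$. Take a dominating family of rational curves of minimal degree. Let $\mathcal K_x$ be the normalized space of its members through a general point $x$. This space is smooth and projective, all its members are free, and its general member is standard:
\[
f^*T_M=\cO(2)\oplus\cO(1)^{m-1-q}\oplus\cO^q.
\]
The tangent map of $\mathcal K_x$ is an immersion at standard curves. We have $q\ge1$ by \cite[Corollary~0.4]{CMSB}.

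For $f\in\mathcal K_x$, a nonzero section of $f^*\Omega^1_M$ vanishes nowhere and lifts $f$ to $T^*M$. By Lemma~\ref{lem:cotangent} the lift is not contained in $F$, so it is a fibre $\ell$. These fibres are the characteristic curves of $P$. In particular, the symplectic manifold $T^*M$ is not contained in $P$. Thus $P\cap T^*M$ is defined by a nonzero section
\[
s\in H^0\bigl(M,\Sym^eT_M\otimes\cO(P)\bigr),\qquad e\ge1.
\]
Outside $F$ this scheme is smooth, being open in the $\epsilon$-fixed locus of $P\setminus F$. So $s_x$ defines a smooth hypersurface $C_x$ in the space of lines of $T_x^*M$.

The lifts of $f$ fill a linear subspace of $C_x$, and distinct members of $\mathcal K_x$ give disjoint subspaces. By dimension and properness these subspaces cover $C_x$. Since the lifts are characteristic curves, the Gauss map of $C_x$ sends each subspace to the tangent direction of its curve.

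If $e=1$, the Gauss map is constant, so there is a single curve through $x$ and its normal bundle is trivial. This gives an almost holomorphic fibration, which is impossible for Picard number one. So $e\ge2$ and the Gauss map is finite. Every member of $\mathcal K_x$ then has exactly one trivial summand. It has anticanonical degree $m$, so it is standard. Thus $\mathcal K_x\simeq C_x$, and the Gauss map is an immersion. The Hessian of $s_x$ therefore has no zero on $C_x$, which forces $e=2$.

The discriminant of $s$ is a nonzero section of $-2K_M+mP$. By \eqref{eq:fibre} this bundle has degree zero, so $s$ is everywhere nondegenerate. A Fano manifold with a holomorphic conformal structure is a quadric \cite{Ye,HM}. Hence $M=Q^m$.

A line of $M$ through a point $y$ with $F\cap T_y^*M=\{0\}$ lifts to a fibre $\ell$. The pullback of $E$ to $\ell$ is the $(-1)$-eigenbundle of $\epsilon$ in $T_Y|_\ell$. It is self-dual and does not contain $T_\ell$, so it is trivial by \eqref{eq:fibre}. The remaining lines lie in a proper closed subset of $Q^m$, so they have codimension at least two among all lines. The jumping lines of $E$ are cut out by a determinant, so there are none. Hence $E$ is trivial \cite[Proposition~1.2]{AW01}, and $E=0$ by \eqref{eq:nosections}. Thus $U=T^*Q^n$, and \eqref{eq:nosections} gives $X\simeq X_Q$.
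\end{proof}

\section{Classification in the non-$\Q$-factorial case}

Now suppose that $X$ is not $\Q$-factorial. Choose a small $\Q$-factorialization $X'\to X$, with reduced fibre $F'$ over $o$, and a symplectic resolution $\pi':Y\to X'$. The singular locus of $X'$ is $\Sigma'=\pi'(P)$. By (a), $X'$ has only finitely many dissident points. Let $L$ denote an ample line bundle on $X'$, and also its pullback to $Y$.

Contract an extremal ray of $Y$ over $X$ on which $L$ is positive. The exceptional locus lies in $F$, so the target has isolated singularities. By \cite{LL} we obtain a Lagrangian $D\simeq\bP^n$ in $Y$ that is contracted to a point. Let $\beta$ be the class of a line in $D$, and put $D'=\pi'(D)$. The map $D\to D'$ is finite. We have $D\not\subset P$, since otherwise $\pi'^{-1}(D')$ would have dimension greater than $n$.

We use Namikawa's universal Poisson deformations $\cY\to\ft=H^2(Y,\C)$ and $\cX\to\ft/W$ \cite{Na11,Na10}. The first is a simultaneous projective symplectic resolution of $\cX\times_{\ft/W}\ft$. The symplectic form of $Y_t$ has class $t$, so $t\cdot\gamma=0$ for every complete curve $\gamma\subset Y_t$. Line bundles on $Y$ extend to $\cY$. The ample model $\cY'\to\ft$ of $L$ is a flat deformation of $X'$, with fibres denoted by $X'_t$.

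\subsection{Intersection with the exceptional divisor}

\begin{lem}\label{lem:ruled}
Let $\Gamma\subset\Sigma'$ be an irreducible complete curve containing no dissident point. Then the fibre of $P_i\to\Sigma'$ over a general point of $\Gamma$ meets $D$ in at most one point.
\end{lem}

\begin{proof}
Otherwise, after a finite base change, we obtain a geometrically ruled surface with two distinct sections mapping into $D$. The contraction of $D$ contracts both sections and no fibre. Their intersection matrix is then negative definite, which is impossible on a surface of Picard number two.
\end{proof}

\begin{prop}\label{prop:hyperplane}
Suppose that $D$ meets $P$. Then the transversal type is $A_{k-1}$ for some $k\ge2$. The divisor $P|_D$ is a reduced hyperplane $\Lambda$, and $\Lambda$ lies on an end component of the chain.
\end{prop}

\begin{proof}
\emph{Case 1: the type is not $A_1$.}
Since $\Sigma'\cap F'$ has dimension $n-1$, the smooth varieties $P_i\cap P_j$ of Proposition~\ref{prop:nodes} are finite and birational over $\Sigma'$. At a dissident point of $X'$, the variety $\Sigma'$ would be normal and singular by Proposition~\ref{prop:sigma}(1). So there is no such point, and $\Sigma'\cap F'\simeq\bP^{n-1}$. The part of $P_i$ over this $\bP^{n-1}$ is a Lagrangian $\bP^1$-bundle $B_i$.

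Suppose that $D$ meets $P_i$. By Lemma~\ref{lem:ruled}, the reduced hypersurface $\Lambda=D\cap P_i$ is finite and birational over $\bP^{n-1}$. So it is a section of $B_i$ and a hyperplane of $D$. Hence $T_\Lambda^\perp/T_\Lambda\simeq\cO(1)\oplus\cO(-1)$. The normal bundle $N_{\Lambda/B_i}=\cO(-P_i)|_\Lambda$ is a subbundle of negative degree, so it is $\cO(-1)$. Thus $P_i\cdot\beta=1$, and $B_i$ is the blow-up of $\bP^n$ at a point, with exceptional section $\Lambda$. All its other sections have normal bundle $\cO(1)$, and any two of them meet.

The neighbours $j$ of $i$ give disjoint sections $B_i\cap B_j$, whose normal bundles in $B_i$ and $B_j$ are dual. None of these sections lies in $D$, since both normal bundles would then be negative. So $i$ has exactly one neighbour $j$, and $B_j$ is a blow-up of $\bP^n$ with exceptional section $B_i\cap B_j$. Continuing in this way, we see that the diagram is a chain starting at $i$. The exceptional section of each later component is its intersection with the previous one, so $D$ meets no later component.

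\emph{Case 2: the type is $A_1$.}
Let $\ell$ be a fibre of $P$ over $\Sigma^\circ$, and put $d=P\cdot\beta>0$ and $\rho=\dim\ft$. We must show that $d=1$.

The group $W$ is generated by the reflection $w(t)=t+(t\cdot\ell)[P]$. Put $c=(t\cdot\ell)^2$, a coordinate on $\ft/W$. Along $\Sigma^\circ$, the family $\cX$ is locally the product of a manifold with the versal family
\begin{equation}\label{eq:versal}
xy-z^2=c;
\end{equation}
see \cite{Na11,Na10}. By the $\C^*$-action, the fibres of $\cX$ with $c\ne0$ therefore have isolated singularities.

Since $L\cdot\ell=0$, the involution $w$ lifts to $\cY'$, where it fixes the divisor $t\cdot\ell=0$ pointwise. The quotient $\cX'\to\ft/W$ is thus a flat family with the same fibres. It has the form \eqref{eq:versal} at every Du Val point of $\Sigma'$. Indeed, the coefficient of $c$ in the local equation is nonzero on $\Sigma'\setminus F'$, and $\Sigma'\cap F'$ has codimension at least two in $\Sigma'$.

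Let $f:\bP^1\to X'$ be given by a general line of $D$. It avoids the dissident points, so $\cX'$ is smooth along it. Let $\mathcal H$ be the germ of $\Hom(\bP^1,\cX')$ at $f$. We claim that
\begin{equation}\label{eq:unobstructed}
H^1(\bP^1,f^*T_{\cX'})=0.
\end{equation}
Each component of $\mathcal H$ has dimension at least $\chi(f^*T_{\cX'})=2n+\rho$. The central fibre of $\mathcal H\to\ft/W$ consists of parametrized lines of $D$, so it has dimension $2n+1$. The very general fibre is empty. Hence $\mathcal H$ is a complete intersection of dimension $2n+\rho$, and each component dominates a hypersurface in the base.

Let $f_t$ be a general member of a component, and let $\beta'$ be the class of its lift to $Y_t$. Specializing to $f$, we see that $\beta'=\beta+j\ell$ for some $j\in\Q$. The point $t$ is general in $\beta'^\perp$, so $c\ne0$. By \cite{LL}, the lift lies in an exceptional $D_t\simeq\bP^n$. It is a line, since its deformations as a map to $Y_t$ have dimension $2n+1$.

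As $f_t$ tends to $f$, the cycle $D_t$ tends to an effective cycle $D+G$ supported in $F$. Since $L\cdot\beta'=L\cdot\beta$, we have $L^n\cdot G=0$, so $\pi'$ contracts each component of $G$. Cutting $G$ by $n-2$ general members of a multiple of $|L|$ gives geometrically ruled surfaces lying over the Du Val locus. On each of them $P$ restricts to the relative canonical class, whose square is zero. Therefore $P^2\cdot L^{n-2}\cdot G=0$, and so
\[
(P\cdot\beta')^2=(P\cdot\beta)^2.
\]
Thus $\beta'$ is $\beta$ or $w\beta=\beta+d\ell$. Replacing $t$ by $w(t)$ if necessary, we may take $\beta'=\beta$. The lifts of $f_t$ then converge to our line in $Y$ without extra components.

Consequently $\mathcal H$ is set-theoretically the image of the germ $\widetilde{\mathcal H}$ of $\Hom(\bP^1,\cY)$ at this line. The tangent space of $\widetilde{\mathcal H}$ maps into $\beta^\perp$ with kernel $H^0(\bP^1,T_D|_{\bP^1})$, so $\widetilde{\mathcal H}$ is smooth of dimension $2n+\rho$. The kernel of $\ft\to T_0(\ft/W)$ is spanned by $[P]\notin\beta^\perp$, so $\widetilde{\mathcal H}\to\mathcal H$ is a closed embedding. It is a local isomorphism where $c\ne0$. The complete intersection $\mathcal H$ is therefore reduced and equal to $\widetilde{\mathcal H}$. This proves \eqref{eq:unobstructed}.

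By \eqref{eq:unobstructed}, every summand of $f^*\Omega^1_{\cX'}$ has degree at most one. The differential $dc$ gives a nonzero section of this bundle. By \eqref{eq:versal}, its zero scheme is defined by the ideal $(x,y,z)$, which pulls back to $\cO_Y(-P)$. So the section has $d$ zeros, and $d=1$.
\end{proof}

\subsection{Irreducibility of the exceptional fibre}
Put $k=1$ if $D\cap P=\varnothing$, and let $k$ be as in Proposition~\ref{prop:hyperplane} otherwise. By Lemma~\ref{lem:ruled}, there is a closed subset $B\subset D'$ of dimension at most one that contains the dissident points on $D'$, such that $D\to D'$ is injective over $D'\setminus B$.

\begin{lem}\label{lem:formal}
The ring of formal functions on $X'$ along $D'\setminus B$ is isomorphic to $\widehat\cO_{X_k,0}$. Its maximal ideal generates an ideal of definition of this formal scheme.
\end{lem}

\begin{proof}
Consider the canonical smooth symplectic stack over the Du Val locus of $X'$, and let $\mathfrak D$ be the reduced preimage of $D'\setminus B$. Near the image of a point of $\Lambda$ we have $X'=\C^{2n-2}\times\C^2_{a,b}/\mu_k$. The resolution has a chart at that point with transversal coordinates $a^k$ and $b/a^{k-1}$, in which $P=\{a^k=0\}$. The Lagrangian $D$ is transversal to $P$, so it is not tangent to the characteristic curve. Hence $a^k$ and $n-1$ of the coordinates of $\C^{2n-2}$ are local coordinates on $D$. Thus $\mathfrak D$ is smooth, and it is open in the $k$-th root stack of $(D,\Lambda)$. This root stack is $\fP_k$, and the complement of $\mathfrak D$ has codimension at least three.

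\'Etale locally, the formal neighbourhood of the Lagrangian $\mathfrak D$ is that of the zero section in $T^*\mathfrak D$. The symplectic automorphisms fixing the zero section pointwise have a complete filtration with quotients $\Sym^jT_{\mathfrak D}$ for $j\ge2$. The Euler sequence gives
\[
H^1(\mathfrak D,\Sym^jT)=H^1(\fP_k,\Sym^jT)=0.
\]
So the two formal neighbourhoods are globally isomorphic, with ring of functions $\prod_jH^0(\fP_k,\Sym^jT)=\widehat\cO_{X_k,0}$. The last assertion holds because the reduced central fibre of $T^*\fP_k\to X_k$ is the zero section.
\end{proof}

\begin{lem}\label{lem:equations}
The fibre $F'$ is locally defined in $X'$ by $n+1$ equations, set-theoretically. It has pure dimension $n$ and is connected in dimension $n-1$.
\end{lem}

\begin{proof}
Regard $L$ as a Weil divisor on $X$, and let $X^-=\Proj\bigoplus_{j\ge0}\cO_X(-jL)$. Its fibre over $o$ has dimension at most $n$. For suitable $j>0$ there are therefore sections $v_0,\dots,v_n$ of $\cO_X(-jL)$ with no common zero on a punctured neighbourhood of $o$. As sections of the anti-ample bundle $L^{-j}$ on $X'$, they cut out $F'$ near $F'$.

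Both $X'$ and $X^-$ are Cohen--Macaulay, and they agree outside codimension at least three. Hence $H^1(X',L^{-j})=H^1(X^-,\cO(-jL))=0$. The $v_i$ thus extend, near $F'$, to the restriction $\cY'_L$ of $\cY'$ to the line $\C c_1(L)\subset\ft$. This is a normal variety of dimension $2n+1$, so every component of their common zero set has dimension at least $n$. A component meeting $F'$ but not contained in $X'$ would meet nearby fibres in complete subvarieties of positive dimension. There are none, since a curve in such a fibre would have $L$-degree zero.

So $F'$ is cut out by $n+1$ equations in $\cY'_L$ as well. Krull's theorem and Grothendieck's connectedness theorem \cite[XIII]{SGA} give the remaining assertions.
\end{proof}

\begin{prop}\label{prop:toric}
We have $F'=D'$, and $(X,o)$ is analytically isomorphic to $(X_k,0)$.
\end{prop}

\begin{proof}
Suppose that $F'\ne D'$. By Lemma~\ref{lem:equations}, another $n$-dimensional component $D_2'$ meets $D'$ in dimension $n-1$. It is not contained in $\Sigma'$, so its strict transform $D_2$ is a component of the exceptional locus of $\pi$. Hence $D_2$ is uniruled \cite{Kaw}, and the deformations in $Y$ of a rational curve through a general point of $D_2$ stay in $D_2$. By (b), a dominating family of minimal degree on its normalization has dimension at least $2n-2$. As in \cite[Lemma~3.1]{LL}, this family joins two general points, and \cite[Theorem~0.2]{CMSB} gives a finite surjection $\bP^n\to D_2'$.

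Choose an irreducible complete curve $\Gamma\subset\bP^n$ mapping into $D'\setminus B$. Formal functions on $\bP^n$ along $\Gamma$ are constant \cite{HiMa}. So the maximal ideal in Lemma~\ref{lem:formal} pulls back to zero. This gives $D_2'\subset D'$, a contradiction.

Thus $F'=D'$. Let $\widehat{X'}$ be the formal completion of $X'$ along it. By Lemma~\ref{lem:equations}, its structure sheaf is locally the derived inverse limit of Koszul complexes on $n+1$ elements. Since $X'$ is Cohen--Macaulay, $\mathcal H^i_B(\cO_{X'})=0$ for $i<2n-1$. Therefore $\mathcal H^i_B(\cO_{\widehat{X'}})=0$ for $i<n-2$, and in particular for $i\le1$. The theorem on formal functions and Lemma~\ref{lem:formal} now give
\[
\widehat\cO_{X,o}=H^0(\widehat{X'},\cO)=H^0(\widehat{X'}\setminus B,\cO)\simeq\widehat\cO_{X_k,0}.
\]
Artin approximation gives an analytic isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
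By Proposition~\ref{prop:action} and Remark~\ref{rem:transport}, we may replace $X$ by its cone. If the singularity is isolated, it is $X_1$ by \cite{LL}. Otherwise Proposition~\ref{prop:quadric} or Proposition~\ref{prop:toric} applies.
\end{proof}

\begin{proof}[Proofs of the corollaries]
For Corollary~\ref{cor:generic}, take an algebraic transversal slice to the leaf through the given point. Near that point, its preimage in the resolution is smooth and symplectic. Theorem~\ref{thm:main} applies to the slice, and we conclude by \cite[Theorem~2.3]{Ka} and Artin approximation.

In Corollary~\ref{cor:reflection}, the quotient has transversal type $A_1$. The image of $z$ is dissident, since otherwise $Z$ would be smooth. The local fundamental group of $X_2$ is trivial: it is normally generated by a loop around $P$, and that loop is contractible in $D\setminus\Lambda\simeq\C^n$. Hence the quotient is $X_Q$. Its local fundamental group is $\Z/2$, and the corresponding cover is $\overline{\cO}_{\min}(\mathfrak{so}_{n+3})$ \cite{BK}.
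\end{proof}

\begin{rem}\label{rem:eight}
We used $n\ge5$, rather than $n\ge4$, only for Proposition~\ref{prop:sigma}(3). An exception to Theorem~\ref{thm:main} in dimension eight would therefore be analytically $\Q$-factorial, with transversal type other than $A_1$. We do not know whether one exists.
\end{rem}

\end{document}
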